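\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[proposition]{Remarks}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\dd}{\partial}
\newcommand{\od}{\overline{\partial}}
\newcommand{\Mn}[1]{M^{\langle #1\rangle}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\title[Homotopy wreaths and cowreaths]
{Ring and coring structures on arbitrary modules: homotopy wreaths and cowreaths}
\author{Claude}
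\date{Autonomous unpublished manuscript}

\begin{abstract}
Wreaths and cowreaths describe the $A$-ring and $A$-coring structures on a free left module
$A\ot X$, and their weak versions reach direct summands of free modules. We remove the
restriction on the module. Given a free resolution of a left $A$-module $M$ in an additive
monoidal category, we define homotopy (co)wreaths of order $\ell$, $1\leq\ell\leq\infty$, on
its generators. For every $\ell$, the equivalence classes of homotopy wreaths correspond
bijectively to the $A$-ring structures on $M$. The same holds for corings under a
$\Tor$-vanishing condition in degrees below $\ell$. Over a field this condition is empty if
$\ell=1$ or if $M$ is flat, and its range cannot be shortened. The structures of infinite order
are distributive laws between the bar coalgebra of $A$ and a tensor (co)algebra. We exhibit a flat
coring which needs higher operations on every resolution, and whose category of comodules does not
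come from any projective coring.
\end{abstract}
\maketitle

\section*{Introduction}
Let $A$ be an algebra in a monoidal category. An entwining of $A$ with a coalgebra $C$ turns
$A\ot C$ into an $A$-coring, and a distributive law between $A$ and a second algebra produces an
$A$-ring in the same manner. Bulacu and Caenepeel found the general form of these constructions:
for left coflat $A$ and $X$, the $A$-(co)ring structures on the free left module $A\ot X$ are the
(co)wreaths $(A,X)$, see \cite[Theorem 3.3 and Proposition 4.1]{bc}. Wreaths are due to Lack and
Street \cite{ls}. This description involves no tensor products over $A$, and it underlies the
later study of separable and Frobenius cowreaths, see for instance \cite{bct,renda}. Its widest
extension known to us is the weak theory of \cite{fgr} and \cite{bohm}, which reaches direct
summands of $A\ot X$. Over a field, all these results are thus about projective $A$-modules. They
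do not apply to most quotients or localizations of $A$, nor to the descent coring of a typical
Zariski covering.

Our purpose is to extend the correspondence to an arbitrary left $A$-module $M$. We choose any
resolution
\[
\cdots\to A\ot X_1\to A\ot X_0\to M\to 0
\]
and describe the (co)ring structures on $M$ by operations on the graded object $X$,
\[
X^{\ot n}\ot A^{\ot m}\to A\ot X\ \ \mbox{(rings)},\qquad
X\ot A^{\ot m}\to A\ot X^{\ot n}\ \ \mbox{(corings)},
\]
of degree $n+m-2$. The first problem is to find the equations that they have to satisfy. This is
solved in Section~\ref{se:def}. The operations extend uniquely to a distributive law between the
bar coalgebra of $A$ and the tensor (co)algebra on $X$, and we ask that this law commutes with
the bar differential. Imposing this in degrees below $\ell$, together with unit conditions, gives
homotopy (co)wreaths of order $\ell$.

The main result, Theorem~\ref{th:main}, is proved in Section~\ref{se:main}. For every $M$, every
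resolution and every $\ell\leq\infty$, the $A$-ring structures on $M$ correspond bijectively to
the equivalence classes of homotopy wreaths of order $\ell$. For corings we obtain the same
bijection under a hypothesis which, over a field, reads
$\Tor_i^A(M\ot_A\cdots\ot_AM,M)=0$ for $0<i<\ell$. Over a field we therefore describe all corings
in order $1$ and all flat corings in order $\infty$. Morphisms are described as well. Order $1$
is a description by generators and relations; the substance of the theorem is that it can be
continued coherently, in an essentially unique way. A resolution of length zero gives back the
theorem of Bulacu and Caenepeel, in any monoidal category and without coflatness
(Corollary~\ref{co:free}). Section~\ref{se:rep} treats (co)representations. In
Section~\ref{se:ex} we show that the higher operations cannot be avoided, that new categories of
corepresentations occur, and that the range $0<i<\ell$ is optimal.

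Several of our tools come from homotopical algebra. Constructing higher operations by killing
obstructions goes back to Kadeishvili \cite{kad}. Burke \cite{burke1,burke2} proved existence and
uniqueness of $A_\infty$-structures on a projective resolution of an algebra over a
\emph{commutative} ground ring. This is essentially our statement about rings in the case where
$A$ is the ground ring; he also obtains strict units, whereas ours are units up to homotopy. Our
operations with $n=1$ form a strong homotopy action of $A$, and the existence of such an action
is due to Keller \cite{keller}. They also form a type DA bimodule in the sense of Lipshitz,
Ozsv\'ath and Thurston \cite{lot}, whose box tensor product we use throughout. The notion of
$A_\infty$-(co)algebra in a monoidal DG category \cite{aal} does not apply directly to type DA
bimodules, because the box product of morphisms satisfies the interchange law only up to
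homotopy. The distributive law supplies the necessary correction terms.

\section{Preliminaries}\label{se:prelim}

\subsection{Rings, corings and resolutions}
We work in an additive monoidal category $(\Cc,\ot,\un 1)$ with cokernels, treated as strict,
such that $\ot$ is additive and preserves cokernels in each variable. General monoidal categories
will be embedded in such a category in Corollary~\ref{co:free}. Identity morphisms are written
$1$, and $T^n$ is the $n$-th tensor power of $T$.

Fix an algebra $(A,\mu,\eta)$ in $\Cc$. The $A$-bimodules form a monoidal category under $\ot_A$,
and $\Mn{n}$ denotes the $n$-th power of a bimodule $M$ in it, with $\Mn0=A$. An
\emph{$A$-(co)ring structure} on a left module $M$ consists of a right action $\nu$ making $M$ a
bimodule, and a (co)algebra structure on this bimodule. The (co)multiplication is written $m_M$
or $\Delta_M$. For $u:T\to A\ot T'$ and a right module $(N,\nu)$ we put
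\[
u_N=(\nu\ot1)(1\ot u):N\ot T\to N\ot T',\qquad \ov u=u_A .
\]
Thus $\ov u$ is the left linear extension of $u$, and $u_N=N\ot_A\ov u$.

We also fix a class $\Pp$ of objects, containing $\un1$ and $A$ and closed under $\ot$ and finite
direct sums. A complex $K=(K_j)_{j\geq-1}$ is called \emph{exact} in degree $j$ if $\Cc(T,K)$ is
exact there for all $T\in\Pp$. We assume:
\begin{equation}\label{eq:P}
\mbox{if $K$ is exact in all degrees $\leq e$, then so is $K\ot T$, for $T\in\Pp$.}
\end{equation}
There are two basic cases.
\begin{itemize}
\item[(S)] $\Cc$ is arbitrary and $\Pp$ contains all objects. Exactness in degrees $\leq e$ means
that there is a contracting homotopy in these degrees, so \eqref{eq:P} holds.
\item[(K)] $\Cc$ is the category of modules over a commutative ring $k$, $A$ is $k$-projective,
and $\Pp$ consists of the projective modules. Exactness has its usual meaning.
\end{itemize}

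A \emph{resolution} of a left module $M$ consists of objects $X=(X_i)_{i\geq0}$ of $\Pp$,
morphisms $\dd:X_i\to A\ot X_{i-1}$, and a left linear cokernel $\pi:A\ot X_0\to M$ of
$\od:A\ot X_1\to A\ot X_0$, such that
\[
\cdots\xrightarrow{\ \od\ }A\ot X_1\xrightarrow{\ \od\ }A\ot X_0\xrightarrow{\ \pi\ }M\to0
\]
is an exact complex, with $M$ in degree $-1$. Every module has one in both cases: take the bar
resolution $X_i=A^i\ot M$ in (S), and any free resolution in (K). The usual comparison argument
lifts a left linear morphism to a chain map of resolutions, uniquely up to homotopy. For a right
module $N$, the morphism $q_N=N\ot_A\pi$ is a cokernel of the last $\dd_N$ in the complex
\begin{equation}\label{eq:NX}
\cdots\xrightarrow{\ \dd_N\ }N\ot X_1\xrightarrow{\ \dd_N\ }N\ot X_0
\xrightarrow{\ q_N\ }N\ot_AM\to0 .
\end{equation}

\begin{definition}\label{de:trans}
Let $1\leq\ell\leq\infty$. A bimodule $M$ is \emph{$\ell$-transversal} if \eqref{eq:NX} is exact
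in all degrees $<\ell$, for $N=\Mn n$ and all $n\geq1$.
\end{definition}

By comparison, this does not depend on the resolution. In case (K) it says that
$\Tor_i^A(\Mn n,M)=0$ for $0<i<\ell$ and $n\geq 1$. It is then automatic if $\ell=1$, or if $M$ is
flat on one side. For any $\Cc$, it holds if the left module $M$ is a direct summand of some
$A\ot T$ with $T\in\Pp$, because the augmented resolution then has a left linear contraction.

\subsection{The bar coalgebra and the box product}\label{se:box}
We recall some constructions from \cite[Sections 2.2 and 2.3]{lot}, with signs, and without
assuming any structure equation. We treat in parallel a \emph{ring case} and a \emph{coring case}.

A \emph{bigraded object} is a family $Z=(Z_{n,h})_{n,h\geq0}$ in $\Cc$. We call $n$ the
\emph{length} and $h$ the \emph{height}. Both add up in tensor products, which therefore involve
only finite direct sums. A \emph{map} $Z\to Z'$ is a family of morphisms
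$Z_{n,h}\to Z'_{n',h'}$, with $n'\leq n$ in the ring case and $n'\geq n$ in the coring case. The
\emph{width} of such a component is $\max(n,n')$. A map is \emph{even} if its nonzero components
satisfy $h'=h+|n-n'|$, and \emph{odd} if they satisfy $h'=h+|n-n'|-1$. Each component of a
composite of even and odd maps is a finite sum. Even maps never lower the height, and they commute
with the map $\omega$ that acts on $Z_{n,h}$ as $(-1)^{n+h}$. Tensor products of maps are those
of $\Cc$; no signs are hidden in the notation.

Place $A$ in length $0$ and height $1$. The \emph{bar coalgebra} $B=(A^m)_{m\geq0}$ has the
deconcatenation $\Delta$ as comultiplication, the projection $\varepsilon$ to $A^0=\un1$ as counit,
and the odd differential
\[
d|_{A^m}=\sum_{a=0}^{m-2}(-1)^a\,1_{A^a}\ot\mu\ot1_{A^{m-a-2}} .
\]
We have $d^2=0$ and $\Delta d=(d\ot1+\omega\ot d)\Delta$. For $f:Z\ot B\to A^a\ot Z$ and
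$g:Z\ot B\to A^b\ot Z$ put
\[
f*g=(1\ot g)(f\ot1)(1\ot\Delta),\qquad f^d=f(\omega\ot d),
\]
and, if $a=b=1$, put $f\cdot g=(\mu\ot1)(f*g)$. Both products are associative. If $f$ is even,
then $f(\omega\ot\omega)=(-1)^a(1\ot\omega)f$, and so
\begin{equation}\label{eq:leib}
(f*g)^d=f^d*g+(-1)^af*g^d .
\end{equation}
For even maps $\theta:Z\ot B\to A\ot Z$ and $\tau:Z'\ot B\to A\ot Z'$ we define
\begin{gather*}
\wh\theta=\sum_{a\geq0}\theta^{*a}:Z\ot B\to B\ot Z,\qquad R_\theta=\theta\cdot\theta-\theta^d,\\
\theta\boxtimes\tau=(\theta\ot1)(1\ot\wh\tau):Z\ot Z'\ot B\to A\ot Z\ot Z',
\end{gather*}
where $\theta^{*0}=1\ot\varepsilon$. Finally, let $E_\theta=(d\ot1)\wh\theta-\wh\theta(\omega\ot d)$.

\begin{lemma}\label{le:box}
(i) $\wh\theta$ is the unique even map $\Psi:Z\ot B\to B\ot Z$ with component $\theta$ in $A\ot Z$
such that
\begin{equation}\label{eq:comult}
(\varepsilon\ot1)\Psi=1\ot\varepsilon,\qquad(\Delta\ot1)\Psi=(1\ot\Psi)(\Psi\ot1)(1\ot\Delta).
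\end{equation}
Moreover, $\wh{\theta\boxtimes\tau}=(\wh\theta\ot1)(1\ot\wh\tau)$.

(ii) The following identities hold:
\begin{align}
R_\theta\cdot\theta&=\theta\cdot R_\theta-R_\theta^d,\label{eq:bianchi}\\
E_\theta&=\sum_{a,b\geq0}(-1)^a\,\theta^{*a}*R_\theta*\theta^{*b},\label{eq:E}\\
R_{\theta\boxtimes\tau}&=(R_\theta\ot1)(1\ot\wh\tau)+(\theta\ot1)(\omega\ot E_\tau).\label{eq:Rbox}
\end{align}
\end{lemma}

\begin{proof}
(i) For the components $\Psi_a$ in $A^a\ot Z$, \eqref{eq:comult} says that $\Psi_0=\theta^{*0}$ and
$\Psi_{a+b}=\Psi_a*\Psi_b$. This gives the first claim. Applying \eqref{eq:comult} to $\wh\theta$
and then to $\wh\tau$ shows that $(\wh\theta\ot1)(1\ot\wh\tau)$ satisfies \eqref{eq:comult}, and
the second claim follows.

(ii) By associativity, \eqref{eq:leib} and $d^2=0$,
\[
R_\theta\cdot\theta-\theta\cdot R_\theta=-\theta^d\cdot\theta+\theta\cdot\theta^d
=-(\theta\cdot\theta)^d=-R_\theta^d .
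\]
The definition of $d$ gives $(d\ot1)\wh\theta=\sum(-1)^a\theta^{*a}*(\theta\cdot\theta)*\theta^{*b}$,
and \eqref{eq:leib} gives $\wh\theta(\omega\ot d)=\sum(-1)^a\theta^{*a}*\theta^d*\theta^{*b}$.
The difference is \eqref{eq:E}. Moving $d$ first past $\wh\theta$ and then past $\wh\tau$, we
obtain from (i) that
\[
E_{\theta\boxtimes\tau}=(E_\theta\ot1)(1\ot\wh\tau)+(\wh\theta\ot1)(\omega\ot E_\tau).
\]
Its component in $A\ot Z\ot Z'$ is \eqref{eq:Rbox}.
\end{proof}

A component of a map $f$ with target $A\ot Z_{n,j}$ is said to have \emph{level} $j$. We write
$f^{[j]}$ for the part of $f$ of level $j$.

\section{Homotopy wreaths and cowreaths}\label{se:def}
In this section $(X,\dd,\pi)$ is a resolution of a left module $M$. Place $X_i$ in length $1$ and
height $i$, and let
\[
Y=(X^n)_{n\geq1}=X\oplus(X\ot Y).
\]
The height on $X^n$ is the total degree. In the ring case we equip $Y$ with the deconcatenation
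$\Delta_Y:Y\to Y\ot Y$, and in the coring case with the concatenation $m_Y:Y\ot Y\to Y$.

A \emph{system} on $X$ is a family of morphisms of degree $n+m-2$, for $n\geq1$ and $m\geq0$,
\begin{align*}
D_{n,m}&:X^n\ot A^m\to A\ot X&&\mbox{in the ring case},\\
D_{n,m}&:X\ot A^m\to A\ot X^n&&\mbox{in the coring case},
\end{align*}
with $D_{1,0}=\dd$. Degrees refer to the grading of $X$. We regard a system as an even map
$D:Y\ot B\to A\ot X$, respectively $D:X\ot B\to A\ot Y$. The \emph{generating part} of a map
$Y\ot B\to A\ot Y$ is its projection to $A\ot X$ in the ring case, and its restriction to $X\ot B$
in the coring case.

\begin{lemma}\label{le:theta}
A system $D$ is the generating part of a unique even map $\theta:Y\ot B\to A\ot Y$ such that
\begin{equation}\label{eq:mult}
(1\ot\Delta_Y)\theta=(\theta\boxtimes\theta)(\Delta_Y\ot1),\quad\mbox{respectively}\quad
\theta(m_Y\ot1)=(1\ot m_Y)(\theta\boxtimes\theta).
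\end{equation}
The part $\theta^{[j]}$ depends only on the $D^{[i]}$ with $i\leq j$. If a morphism $X'\to X$ of
graded objects commutes with systems $D'$ and $D$, then its tensor powers commute with the
associated maps $\theta'$ and $\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:mult}, the projection of $\theta$ to $A\ot X\ot Y$, respectively its restriction to
$X\ot Y\ot B$, has to be
\begin{equation}\label{eq:rec}
(D\ot1)(1\ot\wh\theta)(\Delta_Y\ot1),\quad\mbox{respectively}\quad
(1\ot m_Y)(D\ot1)(1\ot\wh\theta).
\end{equation}
The factor on which $D$ acts has positive length. A component of \eqref{eq:rec} of width $w$
therefore involves only components of $\theta$ of width $<w$. So \eqref{eq:rec} defines $\theta$
recursively, and uniqueness follows. The last two assertions also follow from \eqref{eq:rec} by
induction on the width; for the one about levels, recall that even maps do not lower the height.

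Suppose that \eqref{eq:mult} holds in widths $<w$. Iterating it and using
Lemma~\ref{le:box}(i), we have in these widths
\begin{equation}\label{eq:multhat}
\begin{aligned}
(1\ot\Delta_Y)\wh\theta&=(\wh\theta\ot1)(1\ot\wh\theta)(\Delta_Y\ot1),\quad\mbox{respectively}\\
\wh\theta(m_Y\ot1)&=(1\ot m_Y)(\wh\theta\ot1)(1\ot\wh\theta).
\end{aligned}
\end{equation}
Write $Y\ot Y=(X\ot Y)\oplus(X\ot Y\ot Y)$. For the first summand, \eqref{eq:mult} is the
definition \eqref{eq:rec}. For the second one, in width $w$, substitute \eqref{eq:rec} and then
\eqref{eq:multhat} in the left hand side of \eqref{eq:mult}. The result is
\begin{gather*}
(D\ot1\ot1)(1\ot\wh\theta\ot1)(1\ot1\ot\wh\theta)\bigl((1\ot\Delta_Y)\Delta_Y\ot1\bigr),
\quad\mbox{respectively}\\
\bigl(1\ot m_Y(1\ot m_Y)\bigr)(D\ot1\ot1)(1\ot\wh\theta\ot1)(1\ot1\ot\wh\theta).
\end{gather*}
By (co)associativity of $Y$, this is the right hand side of \eqref{eq:mult}, with \eqref{eq:rec}
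substituted for the first factor of $\theta\boxtimes\theta$.
\end{proof}

Let $r$ be the generating part of $R_\theta$. Its component $r_{n,m}$ has the same source and
target as $D_{n,m}$, and degree $n+m-3$. In each degree it is a finite signed sum of composites of
$\mu$ and the operations of $D$, computed by \eqref{eq:rec}.

\begin{lemma}\label{le:gen}
If $r$ vanishes in all levels $<e$, then so does $R_\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:mult}, $\Delta_Y$ (respectively $m_Y$) intertwines $R_\theta$ and
$R_{\theta\boxtimes\theta}$. By \eqref{eq:Rbox}, the part of $R_\theta$ complementary to $r$ is then
\[
(r\ot1)(1\ot\wh\theta)+(D\ot1)(\omega\ot E_\theta),
\]
preceded by $\Delta_Y\ot1$, respectively followed by $1\ot m_Y$. Consider a component of level
$j<e$ and width $w$. In the first term, $r$ occurs in levels $\leq j$. In the second term, expand
$E_\theta$ by \eqref{eq:E}. The factor $R_\theta$ has width $<w$, and it has level $\leq j$ because
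only even maps follow it. Both terms vanish, by induction on $w$.
\end{proof}

Let us write out the equation $r^{[0]}=0$. On tensor powers of $X_0$ we put
\[
\psi=-D_{1,1}:X_0\ot A\to A\ot X_0,
\]
and $\zeta=D_{2,0}:X_0^2\to A\ot X_0$ or $\delta=D_{2,0}:X_0\to A\ot X_0^2$. Let $\psi_0=1_A$ and
$\psi_{n+1}=(\psi_n\ot1)(1\ot\psi)$. The component $X^n\ot A^0\to A\ot X^n$ of $\theta$ has degree
$-1$, and we denote it again by $\dd$. By \eqref{eq:rec}, the component
$X_0^n\ot A\to A\ot X_0^n$ of $\theta$ is $(-1)^n\psi_n$, and the component
$X_0^3\to A\ot X_0^2$, respectively $X_0^2\to A\ot X_0^3$, is
\[
\zeta\ot1-(\psi\ot1)(1\ot\zeta),\quad\mbox{respectively}\quad\delta\ot1-(\psi\ot1)(1\ot\delta).
\]
Only the $r_{n,m}$ with $n+m\leq3$ have a part of level $0$, and $r_{1,0}=\od\dd=0$ in all levels.
So $r^{[0]}=0$ consists of
\begin{align}
\od D_{1,1}&=\ov\psi(\dd\ot1)&&\mbox{on }X_1\ot A,\label{eq:a}\\
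\od D_{1,2}&=\psi(1\ot\mu)-\ov\psi(\psi\ot1)&&\mbox{on }X_0\ot A^2,\label{eq:b}
\end{align}
and three further equations. In the ring case these are
\begin{equation}\label{eq:w}
\begin{aligned}
\od D_{2,0}&=-\ov\zeta\,\dd&&\mbox{on }(X^2)_1,\\
\od D_{2,1}&=\ov\psi(\zeta\ot1)-\ov\zeta\,\psi_2&&\mbox{on }X_0^2\ot A,\\
\od D_{3,0}&=\ov\zeta(\psi\ot1)(1\ot\zeta)-\ov\zeta(\zeta\ot1)&&\mbox{on }X_0^3,
\end{aligned}
\end{equation}
and in the coring case they are
\begin{equation}\label{eq:c}
\begin{aligned}
\od D_{2,0}&=-\ov\delta\,\dd&&\mbox{on }X_1,\\
\od D_{2,1}&=\ov\delta\,\psi-\ov{\psi_2}(\delta\ot1)&&\mbox{on }X_0\ot A,\\
\od D_{3,0}&=\ov{(\psi\ot1)(1\ot\delta)}\;\delta-\ov{\delta\ot1}\;\delta&&\mbox{on }X_0 .
\end{aligned}
\end{equation}
For morphisms $u,v$ from an object of $\Pp$ to $A\ot X_0$, we write $u\equiv v$ if $u-v$ factors
through $\od$. Equivalently, $\pi u=\pi v$.

\begin{definition}\label{de:hw}
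Let $1\leq\ell\leq\infty$. Let $D$ be a system whose components of level $>\ell$, other than $\dd$,
are zero, and assume that
\[
r^{[j]}=0\ \mbox{ for all }j<\ell,\qquad\psi(1\ot\eta)\equiv\eta\ot1 .
\]
In the ring case, $D$ is a \emph{homotopy wreath of order $\ell$} if there exists
$\sigma:\un1\to A\ot X_0$ with
\begin{equation}\label{eq:unit}
\ov\sigma\equiv\ov\psi(\sigma\ot1),\qquad
\ov\zeta(\sigma\ot1)\equiv\eta\ot1\equiv\ov\zeta(\psi\ot1)(1\ot\sigma).
\end{equation}
In the coring case, $D$ is a \emph{homotopy cowreath of order $\ell$} if there exists
$f:X_0\to A$ with
\begin{equation}\label{eq:counit}
\ov f\dd=0,\qquad\ov f\psi=\mu(f\ot1),\qquad
\ov{f\ot1}\;\delta\equiv\eta\ot1\equiv\ov{\psi(1\ot f)}\;\delta .
\end{equation}
\end{definition}

\begin{remarks}\label{re:hw}
(i) If $X=X_0$, then the left hand sides of (\ref{eq:a}--\ref{eq:c}) vanish, $\equiv$ is equality,
and there is nothing in positive levels. What remains is the list of (co)wreath axioms in
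\cite[Proposition 2.6]{bc}.

(ii) If $X_i=0$ for $i>c$, then a homotopy wreath consists of finitely many operations, namely the
$D_{n,m}$ with $n+m\leq c+2$.

(iii) The equation $r_{4,0}=0$ of a homotopy cowreath involves the component
$X_0^2\to A\ot X^4$ of $\theta$. By \eqref{eq:rec} this is
\[
D_{3,0}\ot1-(\psi\ot1)(1\ot D_{3,0})+(D_{2,1}\ot1)(1\ot\delta)+(D_{1,2}\ot1)(1\ot\theta^{*2}),
\]
where $\theta^{*2}$ stands for its component $X_0\to A^2\ot X_0^3$. The last two terms have no
counterpart in the pentagon equation of an $A_\infty$-coalgebra.
\end{remarks}

A cowreath need not be an entwining of $A$ with a coalgebra. It does become an entwining structure
once $A$ and $X$ are replaced by $B$ and $Y$, and the same is true of its homotopy version.

\begin{proposition}\label{pr:dl}
The assignment $D\mapsto\wh\theta$ is a bijection between the systems with $r=0$ and the even maps
$\Psi:Y\ot B\to B\ot Y$ with component $\dd:X\to A\ot X$ such that
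\begin{itemize}
\item[(i)] $\Psi$ is a distributive law, that is, it satisfies \eqref{eq:comult} and
\eqref{eq:multhat};
\item[(ii)] $(d\ot1)\Psi=\Psi(\omega\ot d)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemmas~\ref{le:box}(i) and \ref{le:theta}, systems correspond to the maps satisfying (i).
Condition (ii) says that $E_\theta=0$. This is equivalent to $R_\theta=0$ by \eqref{eq:E}, and so to
$r=0$ by Lemma~\ref{le:gen}.
\end{proof}

To compare homotopy (co)wreaths we use cylinders. Let $(X',\dd',\pi')$ be a resolution of $M'$, and
let $\varphi:A\ot X\to A\ot X'$ be a left linear chain map over $g:M\to M'$. The mapping cylinder
of $\varphi$ has generators $X_i\oplus X'_i\oplus X_{i-1}$ in degree $i$, augmentation
$(g\pi,\pi')$ and differential
\[
\begin{pmatrix}\od&0&1\\0&\ov{\dd'}&-\varphi\\0&0&-\od\end{pmatrix}.
\]
It is homotopy equivalent to $A\ot X'$ over $M'$, so it is a resolution of $M'$.

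\begin{definition}\label{de:equiv}
Let $D$ and $D'$ be homotopy (co)wreaths of order $\ell$ on $X$ and $X'$. We call $\varphi$
\emph{coherent} if its mapping cylinder carries a homotopy (co)wreath of order $\ell$ that
restricts to $D$ on $X$ and to $D'$ on $X'$. Two homotopy (co)wreaths on the same resolution are
\emph{equivalent} if the identity map is coherent.
\end{definition}

\section{$A$-(co)rings on an arbitrary left module}\label{se:main}
We keep the resolution $X$ of $M$. Let $P^{(n)}=A\ot X^n$, graded by the degree of $X^n$, so that
$P^{(n+1)}=P^{(n)}\ot X$. A system provides morphisms $\od:P^{(n)}_{j+1}\to P^{(n)}_j$. Given a
bimodule structure $\nu$ on $M$, define $\pi_n:P^{(n)}_0\to\Mn n$ and $p_n:X_0^n\to\Mn n$ by
\[
\pi_0=1_A,\qquad\pi_{n+1}=q_{\Mn n}(\pi_n\ot1),\qquad p_n=\pi_n(\eta\ot1).
\]
Then $\pi_1=\pi$. We write $p=p_1$, and we extend $\pi_n$ by zero to positive degrees.

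A system \emph{lifts} $\nu$ if
\begin{equation}\label{eq:lift1}
\pi\psi=\nu(p\ot1).
\end{equation}
It \emph{lifts} an $A$-ring, respectively $A$-coring, structure if in addition
\begin{equation}\label{eq:lift2}
\pi\zeta=m_Mp_2,\quad\mbox{respectively}\quad\pi_2\delta=\Delta_Mp .
\end{equation}
Our first task is to relate $P^{(n)}$ to $\Mn n$.

\begin{lemma}\label{le:coker}
Suppose that $D$ lifts $\nu$, let $n\geq1$, and put $N=\Mn n$.
\begin{itemize}
\item[(i)] $\pi_n$ is a cokernel of $\od:P^{(n)}_1\to P^{(n)}_0$, and
$\pi_n\ov{\psi_n}=\nu(\pi_n\ot1)$.
\item[(ii)] On $P^{(n)}\ot X$, the morphism $\od$ is the sum of $\od\ot1$ and of terms that lower
the degree of the last factor. Moreover,
\[
(\pi_n\ot1)\od=(-1)^n\dd_N(\pi_n\ot1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $n=1$, (i) follows from \eqref{eq:lift1} by left linearity. Assume (i) for $n$. The length
preserving part of \eqref{eq:mult} gives, on $P^{(n)}\ot X$,
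\[
\od=\sum_{a\geq0}(\ov{\theta_a}\ot1)(1\ot\dd^{*a}).
\]
Here $\dd^{*a}:X_i\to A^a\ot X_{i-a}$ is the iterate of $\dd$, and
$\theta_a:X^n\ot A^a\to A\ot X^n$ is a component of $\theta$, of degree $a-1$. The term $a=0$ is
$\od\ot1$. Now $\pi_n\ov{\theta_0}=0$ and $\pi_n\ov{\theta_1}=(-1)^n\nu(\pi_n\ot1)$ by (i), while
$\pi_n\ov{\theta_a}=0$ for $a\geq2$ because of the degree. This proves (ii).

We have $P^{(n+1)}_1=(P^{(n)}_1\ot X_0)\oplus(P^{(n)}_0\ot X_1)$. The cokernel of $\od$ on the first
summand is $N\ot X_0$. By (ii), the second summand maps to it by $\pm\dd_N(\pi_n\ot1)$, which has
cokernel $q_N$ because $\pi_n\ot1$ is an epimorphism. Finally,
\[
\pi_{n+1}\ov{\psi_{n+1}}=q_N\psi_N(\pi_n\ot1\ot1)=\nu(\pi_{n+1}\ot1),
\]
since $q_N\psi_N=N\ot_A(\pi\ov\psi)=\nu(q_N\ot1)$. This is (i) for $n+1$.
\end{proof}

\begin{lemma}\label{le:zero}
(i) A homotopy (co)wreath $D$ lifts a unique $A$-(co)ring structure on $M$, which we denote by
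$M_D$.

(ii) If a system lifts an $A$-(co)ring structure, then $\psi(1\ot\eta)\equiv\eta\ot1$, there is a
solution of \eqref{eq:unit}, respectively \eqref{eq:counit}, and each component of $r^{[0]}$ is
annihilated by the corresponding $\pi_n$.
\end{lemma}

\begin{proof}
Since $\pi\ot1$ is a cokernel of $\od\ot1$, a left linear $\nu:M\ot A\to M$ satisfying
\eqref{eq:lift1} exists if and only if $\pi$ annihilates the right hand side of \eqref{eq:a}. It is
then unique. It is associative if and only if $\pi$ annihilates the right hand side of
\eqref{eq:b}, and unital if and only if $\psi(1\ot\eta)\equiv\eta\ot1$.

Assume that these conditions hold. For $a,b\geq0$, say that $u:X_0^a\to A\ot X_0^b$
\emph{represents} a left linear $g:\Mn a\to\Mn b$ if $\pi_bu=gp_a$, that is, $\pi_b\ov u=g\pi_a$.
Lemma~\ref{le:coker}(i) and the definition of $\pi_n$ give three rules.
\begin{itemize}
\item[(a)] $u$ represents some $g$, necessarily unique, if and only if $\pi_b\ov u\dd=0$ on
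$(X^a)_1$.
\item[(b)] This $g$ is right linear if and only if
$\pi_b\ov u\psi_a=\pi_b\ov{\psi_b}(u\ot1)$.
\item[(c)] If $u$ and $v$ represent composable bimodule morphisms $g$ and $g'$, then $\ov vu$,
$u\ot1$ and $(\psi\ot1)(1\ot u)$ represent $g'g$, $g\ot_A1$ and $1\ot_Ag$.
\end{itemize}
Consequently, the $\pi_n$ annihilate the three right hand sides of \eqref{eq:w} if and only if, in
this order, $\zeta$ represents a morphism $m_M$, this morphism is right linear, and it is
associative. The same applies to \eqref{eq:c}, $\delta$ and $\Delta_M$. By the same rules,
\eqref{eq:unit} says that $\sigma$ represents a bimodule morphism $A\to M$ which is a unit, and
\eqref{eq:counit} says that $f$ represents a bimodule morphism $M\to A$ which is a counit. Every left
linear $A\to M$ is represented, as $\un1\in\Pp$, and a left linear $g:M\to A$ is represented by
$gp$. As $\pi_n\od=0$, and a (co)unit is unique when it exists, both assertions follow.
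\end{proof}

\begin{lemma}\label{le:exact}
Let $e\geq0$. Suppose that $D$ lifts an $(e+1)$-transversal bimodule structure and that $r$
vanishes in levels $<e$. Then, for all $n\geq1$,
\[
P^{(n)}_{e+1}\xrightarrow{\ \od\ }\cdots\xrightarrow{\ \od\ }P^{(n)}_0
\xrightarrow{\ \pi_n\ }\Mn n\to0
\]
is a complex, exact in all degrees $\leq e$.
\end{lemma}

\begin{proof}
The composite $\od\dd$ is a component of $R_\theta$, so we have a complex by Lemmas~\ref{le:gen} and
\ref{le:coker}(i). Exactness is known for $n=1$. Assume it for $n$, and put $N=\Mn n$. By
\eqref{eq:P}, the complex for $n$ stays exact in degrees $\leq e$ after tensoring with any $X_i$.
In particular, morphisms from objects of $\Pp$ lift along $\pi_n\ot1$. They lift along $q_N$ by
transversality, and this gives exactness for $n+1$ in degree $-1$.

Let $T\in\Pp$ and $0\leq j\leq e$, and let $z:T\to P^{(n+1)}_j$ be a cycle; for $j=0$ this means
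that $\pi_{n+1}z=0$. By Lemma~\ref{le:coker}(ii), $(\pi_n\ot1)z$ is a cycle in \eqref{eq:NX}. So it
equals $\dd_Nw$ for some $w:T\to N\ot X_{j+1}$. Lift $w$ to $w':T\to P^{(n)}_0\ot X_{j+1}$. After
subtracting $(-1)^n\od w'$ from $z$, we may assume that $(\pi_n\ot1)z=0$.

Let $z_i:T\to P^{(n)}_{j-i}\ot X_i$ be the nonzero component of $z$ with largest $i$. If $i<j$, then
$(\od\ot1)z_i=0$ by Lemma~\ref{le:coker}(ii). If $i=j$, then $(\pi_n\ot1)z_i=0$. In both cases
$z_i=(\od\ot1)u$ for some $u:T\to P^{(n)}_{j-i+1}\ot X_i$. The cycle $z-\od u$ is still annihilated
by $\pi_n\ot1$, because $(\pi_n\ot1)u=0$, and its components with index $\geq i$ vanish. Repeating
this step, we find that $z$ is a boundary.
\end{proof}

Next we identify the obstruction to passing from one level to the following one.

\begin{lemma}\label{le:obs}
Let $D$ be a system and $e\geq0$.
\begin{itemize}
\item[(i)] $r^{[e]}=\od D^{[e+1]}+o_e$, where $o_e$ and the morphisms $\od$ in this formula depend
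only on the $D^{[j]}$ with $j\leq e$.
\item[(ii)] If $e\geq1$ and $r$ vanishes in levels $<e$, then $\od r^{[e]}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g:Y\ot B\to A\ot Y$ be even or odd. A term of $(g\cdot\theta)^{[j]}$ consists of a component of
$g$ with target $A\ot(X^n)_i$, followed by a component $(X^n)_i\ot A^m\to A\ot(X^{n'})_j$ of
$\theta$. Since $\theta$ is even, $i=j+1-m-|n-n'|$. Thus $i\leq j+1$, with equality exactly when the
component of $\theta$ is $\dd$. Hence
\begin{equation}\label{eq:top}
(g\cdot\theta)^{[j]}=\od g^{[j+1]}+\sum_{i\leq j}g^{[i]}\cdot\theta^{[j]} .
\end{equation}
For (i), take $g=\theta$ and $j=e$, observe that $(\theta^d)^{[e]}=(\theta^{[e]})^d$, pass to
generating parts, and use Lemma~\ref{le:theta}. For (ii), Lemma~\ref{le:gen} shows that $R_\theta$
vanishes in levels $<e$. So the right hand side of \eqref{eq:bianchi} vanishes in level $e-1$. By
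\eqref{eq:top}, the left hand side is $\od R_\theta^{[e]}$ in that level.
\end{proof}

Existence and uniqueness will both be derived from one extension property.

\begin{proposition}\label{pr:ext}
Let $M$ be an $A$-ring or an $\ell$-transversal $A$-coring, with resolution $X$. Suppose that
$X=U\oplus V\oplus W$ as a graded object, where $U$ and $V$ are resolutions (possibly zero) of
left modules, whose differentials are the restrictions of $\dd$. Let $D^U$ and $D^V$ be homotopy
(co)wreaths of order $\ell$ on $U$ and $V$, which satisfy the restrictions to $U_0$ and to $V_0$ of
the equations (\ref{eq:lift1}--\ref{eq:lift2}) for $M$. Then there is a homotopy (co)wreath of order
$\ell$ on $X$ that lifts the structure of $M$ and restricts to $D^U$ and $D^V$.
\end{proposition}

\begin{proof}
The operation $D_{n,m}$ is prescribed on a direct summand of its source. This summand is
$(U^n\oplus V^n)\ot A^m$ in the ring case and $(U\oplus V)\ot A^m$ in the coring case. Let $\kappa$
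be the idempotent that projects onto the evident complement. For $(n,m)\neq(1,0)$, begin by
extending the prescribed operation by zero. We correct this system level by level, adding only
morphisms of the form $u\kappa$, and never changing $D_{1,0}=\dd$.

Morphisms from objects of $\Pp$ lift along $\pi$. In the coring case they also lift along
$\pi_2=q_M(\pi\ot1)$, by transversality and \eqref{eq:P}. We can therefore correct $\psi$, and
$\zeta$ or $\delta$, so that the system lifts the structure of $M$.

Now let $0\leq e<\ell$, and suppose that $r$ vanishes in levels $<e$. Each $r_{n,m}^{[e]}$ is a cycle
of the augmented complex $P^{(1)}$ in the ring case, or $P^{(n)}$ in the coring case. This is
Lemma~\ref{le:zero}(ii) for $e=0$ and Lemma~\ref{le:obs}(ii) for $e\geq1$. The first complex is the
given resolution, and the second is exact in degree $e$ by Lemma~\ref{le:exact}. Hence
$r^{[e]}_{n,m}=\od u_{n,m}$ for some $u_{n,m}$. By the last assertion of Lemma~\ref{le:theta}, $r$
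restricts to the corresponding maps of $D^U$ and $D^V$, which vanish in level $e$. Thus
\[
r^{[e]}_{n,m}=r^{[e]}_{n,m}\kappa=\od u_{n,m}\kappa .
\]
For $(n,m)\neq(1,0)$, subtract $u_{n,m}\kappa$ from $D^{[e+1]}_{n,m}$. Recall that $r_{1,0}=0$. By
Lemma~\ref{le:obs}(i), the new $r$ vanishes in all levels $\leq e$.

Each level is corrected only once, so this defines a system also for $\ell=\infty$. The remaining
conditions of Definition~\ref{de:hw} hold by Lemma~\ref{le:zero}(ii).
\end{proof}

\begin{theorem}\label{th:main}
Let $M$ be any left $A$-module, let $X$ be a resolution of $M$, and let $1\leq\ell\leq\infty$.
\begin{itemize}
\item[(i)] The assignment $D\mapsto M_D$ induces a bijection between the equivalence classes of
homotopy wreaths of order $\ell$ on $X$ and the $A$-ring structures on $M$.
\item[(ii)] It induces a bijection between the equivalence classes of homotopy cowreaths $D$ of
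order $\ell$ on $X$ with $M_D$ $\ell$-transversal and the $\ell$-transversal $A$-coring structures
on $M$. Transversality can be omitted on both sides if $M$ is a direct summand of some $A\ot T$
with $T\in\Pp$. In case {\rm(K)} it can also be omitted if $M$ is flat, and, for arbitrary $M$, if
$\ell=1$.
\item[(iii)] Let $D$ and $D'$ be homotopy (co)wreaths of order $\ell$ on resolutions of $M$ and
$M'$, with $M'_{D'}$ $\ell$-transversal in the coring case. Let $\varphi$ be a chain map over a left
linear $g:M\to M'$. Then $g$ is a morphism of $A$-(co)rings if and only if $\varphi$ is coherent
and $g$ preserves the (co)unit.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with (iii). Suppose that $D$ and $D'$ extend to the mapping cylinder. By
Lemma~\ref{le:zero}, the extension lifts a (co)ring structure on $M'$. Restricting
(\ref{eq:lift1}--\ref{eq:lift2}) to $X'_0$, we see that $D'$ lifts this structure, which is therefore
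$M'_{D'}$. On $X_0$ the augmentation of the cylinder is $g\pi$, so \eqref{eq:lift1} restricts to
$g\pi\psi=\nu'(gp\ot1)$. Since $\pi\psi=\nu(p\ot1)$, this says exactly that $g$ is right linear.
Given this, the restriction of \eqref{eq:lift2} to $X_0$ says exactly that
\[
gm_M=m_{M'}(g\ot_Ag),\quad\mbox{respectively}\quad(g\ot_Ag)\Delta_M=\Delta_{M'}g .
\]
This proves one implication. Conversely, if $g$ is a morphism of (co)rings, then these restricted
equations hold. Proposition~\ref{pr:ext}, applied to the cylinder with $U=X$ and $V=X'$, shows that
$\varphi$ is coherent.

In (i) and (ii), surjectivity is Proposition~\ref{pr:ext} with $U=V=0$. Apply the argument for (iii)
to $g=1$ and $\varphi=1$. Since a (co)unit is determined by the rest of the structure, $D$ and $D'$
are equivalent if and only if $M_D=M_{D'}$. Thus Definition~\ref{de:equiv} gives an equivalence
relation on the sets in question, and the induced maps are injective. The final statements of (ii)
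were observed after Definition~\ref{de:trans}.
\end{proof}

For rings, the equivalence relation can be replaced by a normalization. In case (S), choose a
contraction of the resolution in $\Cc$. It consists of $s:M\to A\ot X_0$ and
$h:A\ot X_j\to A\ot X_{j+1}$ such that $\pi s=1$, $\od h+s\pi=1$ in degree $0$, and $\od h+h\od=1$
in positive degrees. Call a homotopy wreath \emph{normal} if its operations other than $\dd$ are
fixed by $s\pi$ in level $0$ and by $h\od$ in positive levels.

\begin{corollary}\label{co:normal}
In case {\rm(S)}, the $A$-ring structures on $M$ correspond bijectively to the normal homotopy
wreaths of order $\ell$ on $X$. The operations other than $\dd$ are given by
\[
\psi=s\nu(p\ot1),\qquad\zeta=sm_Mp_2,\qquad D^{[e+1]}=-ho_e\quad(0\leq e<\ell).
\]
\end{corollary}

\begin{proof}
Applying $s$ to (\ref{eq:lift1}--\ref{eq:lift2}) and $h$ to $\od D^{[e+1]}+o_e=0$, we see that a
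normal homotopy wreath satisfies these formulas. Conversely, the formulas are admissible choices
in the proof of Proposition~\ref{pr:ext}, because $\od ho_e=o_e$ for the cycle $o_e$. The result is
normal, since $s\pi s=s$ and $h\od ho_e=ho_e$.
\end{proof}

Finally we recover \cite[Theorem 3.3]{bc}. We make no claim of novelty for this special case, which
can also be verified directly in the spirit of \cite{ls,bohm}. In any monoidal category,
$N\ot_A(A\ot T)=N\ot T$ is a split coequalizer. It is preserved by all functors, so (co)ring
structures on $A\ot T$ make sense with no exactness assumption.

\begin{corollary}\label{co:free}
Let $A$ be an algebra and $T$ an object in an arbitrary monoidal category $\Ee$. The $A$-(co)ring
structures on the left module $A\ot T$ correspond bijectively to the (co)wreaths $(A,T)$.
\end{corollary}

\begin{proof}
Restricting to the tensor products of copies of $A$ and $T$, we may assume that $\Ee$ is small. Let
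$\Cc$ be the category of presheaves of abelian groups on $\Ee$ with the convolution product of Day
\cite{day}. This product preserves colimits in each variable, and $E\mapsto\mathbb Z\,\Ee(-,E)$ is a
faithful strong monoidal functor $\Ee\to\Cc$. Apply Theorem~\ref{th:main} in case (S), with
$X=X_0=T$. By Remarks~\ref{re:hw}(i), homotopy (co)wreaths are (co)wreaths. As the $\pi_n$ are
invertible, equivalent ones are equal, and the bijection is given by $\nu=\ov\psi$,
$m_M=\ov\zeta$, $\Delta_M=\ov\delta$, with unit $\ov\sigma$ and counit $\ov f$. A morphism $u$ comes
from $\Ee$ if and only if $\ov u$ does, so the bijection restricts to $\Ee$.
\end{proof}

\section{Categories of (co)representations}\label{se:rep}
The (co)representations of $M_D$ can be read off from the operations of level $0$. For $X=X_0$, the
conditions below are those of \cite[Lemma 4.2 and Theorem 4.8]{bc}, for (co)modules in $\Cc$. For
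linear maps $u,v$ with values in $N\ot X_0^n$, we write $u\equiv v$ if $u-v$ takes its values in
the image of $\dd_N:N\ot(X^n)_1\to N\ot X_0^n$.

\begin{proposition}\label{pr:rep}
(i) Let $D$ be a homotopy wreath. The category of right $M_D$-modules is isomorphic to the category
of right $A$-modules $(N,\nu)$ with a morphism $\lambda:N\ot X_0\to N$ such that
\[
\lambda\dd_N=0,\qquad\lambda\psi_N=\nu(\lambda\ot1),\qquad
\lambda\zeta_N=\lambda(\lambda\ot1),\qquad\lambda\sigma_N=1 .
\]
Its morphisms are the $A$-linear $g$ with $g\lambda=\lambda'(g\ot1)$.

(ii) Let $D$ be a homotopy cowreath over a field. The category of right $M_D$-comodules is isomorphic
to the category of right $A$-modules $(N,\nu)$ with a class, modulo $\equiv$, of linear maps
$\rho:N\to N\ot X_0$ such that
\[
\rho\nu\equiv\psi_N(\rho\ot1),\qquad(\rho\ot1)\rho\equiv\delta_N\rho,\qquad f_N\rho=1 .
\]
Its morphisms are the $A$-linear $g$ with $\rho'g\equiv(g\ot1)\rho$.
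\end{proposition}

\begin{proof}
By Lemma~\ref{le:coker}(i), $q_n=N\ot_A\pi_n:N\ot X_0^n\to N\ot_A\Mn n$ is a cokernel of $\dd_N$. It
is natural in $N$, and $q_1\psi_N=\nu(q_1\ot1)$. If $u$ represents $\gamma:\Mn a\to\Mn b$, as in the
proof of Lemma~\ref{le:zero}, then $q_bu_N=(1\ot_A\gamma)q_a$.

(i) The first equation says that $\lambda=\lambda_0q_1$ for a unique $\lambda_0:N\ot_AM\to N$. The
second says that $\lambda_0$ is right linear. In that case
$q_1(\lambda\ot1)=(\lambda_0\ot_A1)q_2$, so the last two equations say that $\lambda_0$ is
associative and unital.

(ii) Over a field, $\rho\mapsto\rho_0=q_1\rho$ identifies the classes of maps $\rho$ with the linear
maps $N\to N\ot_AM$. The first condition says that $\rho_0$ is right linear. In that case
$q_2(\rho\ot1)=(\rho_0\ot_A1)q_1$, so the other two say that $\rho_0$ is coassociative and counital.

In both parts, the description of the morphisms follows from the naturality of $q_1$.
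\end{proof}

\section{Examples, and sharpness of the hypotheses}\label{se:ex}
All examples are over a field $k$, where the cases (S) and (K) coincide.

\subsection{Ring extensions and descent corings}
Theorem~\ref{th:main}(i) applies to every algebra morphism $A\to M$ and every free resolution of the
left module $M$. If $K\to A$ is an algebra morphism and $A$ is flat as a left $K$-module, then the
Sweedler coring $A\ot_KA$ is flat as a left $A$-module. So, on each resolution, it comes from a unique
class of homotopy cowreaths of infinite order. For the covering $K=k[t]$,
$A=k[t,t^{-1}]\times k[t,(t-1)^{-1}]$, this coring has $k[t,t^{-1},(t-1)^{-1}]$ as a direct summand,
and is not projective.

\subsection{A flat coring that needs higher operations}
Let $t_n=t^{1/2^n}$, and let $A$ be the localization of $k[t_0,t_1,\ldots]$ at the maximal ideal
generated by the $t_n$. Its maximal ideal $I=\bigcup_nt_nA$ is flat and idempotent, so multiplication
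$I\ot_AI\to I$ is bijective. The inverse map, with the inclusion $I\to A$ as counit, makes $I$ an
$A$-coring. This is the standard situation of almost ring theory \cite{gr}.

There is a resolution with bases $(x_n)_{n\geq0}$ of $X_0$ and $(y_n)_{n\geq0}$ of $X_1$, where
$p(x_n)=t_n$ and $\dd y_n=1\ot x_n-t_{n+1}\ot x_{n+1}$. In the proof of Proposition~\ref{pr:ext} we
can take the flip for $\psi$, and
\begin{align*}
\delta(x_n)&=1\ot x_{n+1}\ot x_{n+1},\\
D_{3,0}(x_n)&=1\ot(y_{n+1}\ot x_{n+2}\ot x_{n+2}-x_{n+2}\ot x_{n+2}\ot y_{n+1}).
\end{align*}
No other choice, even of the base algebra in (ii) below, leads back to the strict theory.

\begin{proposition}\label{pr:almost}
(i) On any resolution, every homotopy cowreath that lifts the coring $I$ has $D_{3,0}\neq0$ on $X_0$.

(ii) The category of right $I$-comodules is not equivalent to the category of right comodules over
any coring that is projective as a left module over its base ring.
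\end{proposition}

\begin{proof}
(i) Suppose that $D_{3,0}$ vanishes on $X_0$. For $x\in X_0$, write $\delta(x)=\sum_ju_j\ot z_j$, a
finite sum with $u_j\in A\ot X_0$ and with linearly independent $z_j\in X_0$. Let $J$ be the ideal
generated by the $\pi(u_j)$. The last equation of \eqref{eq:c} becomes
\[
\sum_j\ov\delta(u_j)\ot z_j=\sum_j(\ov\psi\ot1\ot1)(u_j\ot\delta(z_j)).
\]
Apply $\pi\ot1\ot1$. Since $\pi\ov\psi=\nu(\pi\ot1)$, we find that
$(\pi\ot1)\ov\delta(u_j)\in J\ot X_0$ for every $j$. By \eqref{eq:lift2}, the map
$c\ot z\mapsto c\,p(z)$ sends this element to $\pi(u_j)$. Thus $J=JI$, and $J=0$ by Nakayama's lemma.
Then $p(x)=\sum_j\pi(u_j)p(z_j)=0$ for all $x$, which contradicts $I\neq0$.

(ii) The right comodules over a left projective coring form an abelian category whose subobjects are
the subcomodules, and each element of a comodule lies in a subcomodule that is finitely generated
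over the base ring \cite[Sections 18 and 19]{bw}. A nonzero finitely generated comodule has a simple
quotient, by Zorn's lemma. So such a category is zero or has a simple object.

The category of $I$-comodules contains $I\neq0$. Suppose that it has a simple object $(N,\rho)$. For
$v\in N$ and $a,b\in I$, the counit property gives $\rho(vab)=va\ot b$. Since $I=I^2$ and $I$ is
flat, $vI$ is therefore a subcomodule for every $v$. The counit property also gives
$N=NI=NI^2$, so $vaI\neq0$ for some $v\in N$ and $a\in I$. Then $vaI=N$, and $v=vab$ for some
$b\in I$. As $1-ab$ is invertible, $v=0$, a contradiction.
\end{proof}

\subsection{The transversality condition}
Our last result shows that Theorem~\ref{th:main}(ii) fails as soon as the range of
$\Tor$-vanishing is shortened by one degree.

\begin{proposition}\label{pr:sharp}
For every finite $\ell\geq1$, there are a finite dimensional algebra $A$ and a finite dimensional
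$\ell$-transversal $A$-coring that is not lifted by a homotopy cowreath of order $\ell+1$ on any
resolution.
\end{proposition}

\begin{proof}
Let $\Lambda=k[t]/(t^2)$. Let $G$ be the algebra with a basis consisting of orthogonal idempotents
$e_0,\ldots,e_\ell$ with sum $1$ and elements $g_j=e_jg_je_{j-1}$, $1\leq j\leq\ell$, such that all
$g_ig_j=0$. The simple left module $V=Ge_0/kg_1$ has the projective resolution
\[
F:\quad0\to Ge_\ell\to\cdots\to Ge_0,
\]
whose maps are the right multiplications by the $g_j$. Let $U=\bigoplus_{j=0}^\ell\Lambda u_j$ be the
$(\Lambda,G)$-bimodule with $u_j=u_je_j$ and $u_jg_j=tu_{j-1}$. Then $U\ot_GF$ is the complex
\begin{equation}\label{eq:Lambda}
0\to\Lambda\xrightarrow{\ t\ }\cdots\xrightarrow{\ t\ }\Lambda\to0
\end{equation}
in degrees $\ell,\ldots,0$. So $W=U\ot_GV\cong\Lambda/t\Lambda$, and $\Tor_i^G(U,V)=0$ for
$0<i<\ell$.

Put $A=\Lambda\times G\times k$. We view $U$, $V$ and $W$ as $A$-bimodules, with the third factor
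acting on the right of $V$ and $W$. The square of $U\oplus V$ under $\ot_A$ is $W$, and its cube is
zero. Let
\[
M=A\oplus(U\oplus V)\oplus W
\]
be the tensor coring on $U\oplus V$, with deconcatenation as comultiplication. The component
$W\to U\ot_AV$ of $\Delta_M$ is the identity. Each $\Mn n$ is a direct sum of copies of $A$, $U$, $V$
and $W$. The right modules $A$, $V$ and $W$ are projective, and $\Tor^A_i(U,M)=\Tor_i^G(U,V)$ for
$i>0$. Hence $M$ is $\ell$-transversal.

Suppose that a homotopy cowreath of order $\ell+1$ lifts $M$, on a resolution $P=A\ot X$. The
vanishing of $r_{2,0}$ says that $\od D_{2,0}+\ov{D_{2,0}}\,\dd=0$ on $X_j$ for $j\leq\ell+1$. By
Lemma~\ref{le:coker}(ii),
\[
(\pi\ot1)\ov{D_{2,0}}:P\to M\ot X=M\ot_AP
\]
is then a left linear chain map in degrees $\leq\ell+1$, and it induces $\Delta_M$. Let $Q$ be the
projective resolution $\cdots\xrightarrow{t}\Lambda\xrightarrow{t}\Lambda$ of $W$. Lift the inclusion
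$W\to M$ to $Q\to P$, and the projection $M\to V$ to $P\to F$. Using also the projection $M\to U$, we
obtain a composite
\[
Q\to P\to M\ot_AP\to U\ot_GF .
\]
It is a chain map in degrees $\leq\ell+1$ from $Q$ to \eqref{eq:Lambda}, and it induces the identity
of $W$. In degree $j\leq\ell$ it is multiplication by some $c_j\in\Lambda$. The element $c_0$ is
invertible and $tc_j=c_{j-1}t$, so every $c_j$ is invertible. But the chain map equation in degree
$\ell+1$ reads $c_\ell t=0$, a contradiction.
\end{proof}

\end{document}
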